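# Almost every Boolean scenery on the hypercube is reconstructible, and it takes $n^{\Theta(n)}$ steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the vertices of the $n$-dimensional hypercube with two colours, and observe only the colours seen by a simple random walk. Gross and Grupel showed that some colourings cannot be recovered from these observations, and asked whether a random colouring can. We prove that it can, with probability $1-e^{-\Omega(n^2)}$. We also determine the observation time up to the constant in the exponent: $n^{Cn}$ steps suffice for exact recovery, while $n^{cn}$ steps do not suffice to do appreciably better than guessing. In terms of the number $N$ of vertices, the time is $N^{\Theta(\log\log N)}$.

## 1. Introduction

Let $\Omega=\{\pm1\}^n$ be the hypercube, let $N=2^n$, and let $(\omega_t)_{t\ge0}$ be simple random walk on $\Omega$. A *scenery* is a function $f:\Omega\to\{\pm1\}$. Two sceneries are *isomorphic* if they differ by an automorphism of the cube. The reconstruction problem is to recover $f$, up to isomorphism, from $f(\omega_0),f(\omega_1),\dots$.

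### Previous results

Every scenery on a cycle is reconstructible (Benjamini–Kesten [2], Howard [10]). Matzinger [17] proved that almost every two-colour scenery on $\mathbb Z$ is reconstructible. On a finite abelian group, all sceneries are reconstructible if the walk has distinct eigenvalues (Matzinger–Lember [18], Finucane–Tamuz–Yaari [5]). This criterion is far from applying to the cube, which has only $n+1$ distinct eigenvalues.

Gross and Grupel [7] constructed indistinguishable, non-isomorphic sceneries on the cube for every $n\ge4$. They asked [7, §5.1]:

> Is a random Boolean function reconstructible with high probability?

Later work strengthened the negative results. Van Hintum [9] constructed uncountably many indistinguishable sceneries on $\mathbb Z^d$, and Calbet [4] obtained doubly exponentially many on the cube. The related positive results use more information. Przykucki, Roberts and Scott [20] reconstruct a random scenery on the cube from the multiset of its coloured balls of radius 2. Nguyen [19] reconstructs an unknown $N$-vertex graph from a random walk when there are $\gg N^{4/3}$ random colours. To my knowledge, the question above has remained open.

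### New results

Throughout, $c,C,C_0,\dots$ are positive absolute constants, $c$ and $C$ may change from line to line, and $n$ is sufficiently large.

**Theorem 1.** There is a set $\mathcal G_n$, containing all but an $e^{-cn^2}$ fraction of the sceneries, with the following properties.

1. If $f\in\mathcal G_n$ and $g$ is any scenery whose observations have the same law as those of $f$, then $g$ is isomorphic to $f$.
2. For every $T\ge n^{Cn}$ there is an estimator, using the first $T$ observations, that outputs an isomorphic copy of $f$ with probability at least $1-e^{-\sqrt T}$. This holds for every $f\in\mathcal G_n$ and every starting vertex.

By Borel–Cantelli, every $f\in\mathcal G_n$ is recovered almost surely from one infinite sequence of observations.

**Theorem 2.** Let $f$ be uniformly random and let $T\le n^{cn}$. For any starting vertex and any estimator using $T$ observations, the probability that the output agrees with some isomorphic copy of $f$ on at least $(\frac12+N^{-1/5})N$ vertices is at most $n^{-cn}$.

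So no polynomial in $N$ observations suffices, although the walk covers the cube in $O(N\log N)$ steps. Both theorems concern the number of observations. Our estimator is an exhaustive search, and we make no claim of computational efficiency.

### Notation and method

Let $A$ be the adjacency matrix of the cube, and put
$$P=A/n,\qquad H=A/\sqrt n,\qquad \varrho=(H-\mathrm i)^{-1},\qquad D=D_f=\operatorname{diag}(f).$$
We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\Delta X$ for the diagonal part of a matrix $X$. The characters $\chi_S(x)=\prod_{i\in S}x_i$, once normalized, form the *Walsh basis*. They satisfy $A\chi_S=\lambda_S\chi_S$ with $\lambda_S=n-2|S|$.

Our main tool says that a matrix which nearly commutes with $D$ and $\varrho$ is nearly diagonal.

**Theorem 3.** With probability at least $1-e^{-cn^2}$ over a uniform $f$, every complex $N\times N$ matrix $X$ satisfies
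$$\|X-\Delta X\|_F^2\le \tfrac1{50}\|X\|_F^2+C_0\big(\|[D,X]\|_F^2+\|[\varrho,X]\|_F^2\big).\tag{1}$$

We let $\mathcal G_n$ be the set of sceneries satisfying (1) for all $X$.

Theorem 3 is proved in Section 2. In Section 3 we deduce that words in $P$ and $D$, applied to the constant vector, span $\mathbb R^\Omega$ with condition number $n^{O(n)}$. By the usual linear algebra of hidden Markov models (see e.g. [11]), the observations then determine the pair $(A,D)$ up to an orthogonal change of basis.

It remains to find the vertex basis. The coordinate matrices $Z_i=\operatorname{diag}(x_i)$ satisfy
$$[A,[A,Z_i]]=4Z_i,\qquad [D,Z_i]=0.$$
The first identity is familiar from the Terwilliger algebra of the cube [6]. In Section 4 we show that, for $f\in\mathcal G_n$, the $Z_i$ span all solutions of these linear equations. The only involutions in their span are the $\pm Z_i$, so the coordinates are recovered. Section 5 proves Theorem 2 and is independent of the other sections.

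### Standard facts

Write $f^z$ for $f$ with its value at $z$ flipped, and $F^z$ for $F(f^z)$. For functions of independent uniform signs we use the following.

* **Poincaré inequality and hypercontractivity** [21]. We have $\operatorname{Var}F\le\frac14\sum_z\mathbb E|F-F^z|^2$. If $F$ has degree at most $d$, then $\|F\|_{L^4}\le3^{d/2}\|F\|_{L^2}$. Dually, the part of any $F$ of degree at most $d$ has $L^2$ norm at most $3^{d/2}\|F\|_{L^{4/3}}$.
* **Moment inequality** [3, Theorem 2]. For real $F$ and $r\ge2$,
$$\|(F-\mathbb EF)_+\|_{L^r}\le2\sqrt r\,\Big\|\Big(\sum_z(F-F^z)_+^2\Big)^{1/2}\Big\|_{L^r}.\tag{2}$$
* **Matrix Rademacher series** [22]. For symmetric $N\times N$ matrices $B_k$,
$$\mathbb P\Big(\big\|\textstyle\sum_k\varepsilon_kB_k\big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2}{2\|\sum_kB_k^2\|}\Big).\tag{3}$$

## 2. Proof of Theorem 3

Theorem 3 is a form of quantum expansion (compare [8]). We conjugate $D$ by boundedly many unitaries whose ratios have small entries. Anderson and Farrell [1] showed that such unitaries, combined with random signs and permutations, produce asymptotic freeness. We need an operator norm bound on the space of matrices, which we obtain by an exchangeable-pairs argument in the spirit of [16].

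Fix $q=10^8$, and let $\theta=n^{-K}$, where $K$ is a large integer constant chosen in Lemma 5.

### 2.1 Test unitaries

**Lemma 4.** There are unitaries $V_1,\dots,V_q$, all functions of $H$, such that:

* for $h\ne j$, every entry of $V_h^*V_j$ has modulus at most $\theta$;
* $\|[V_j,X]\|_F\le C\|[\varrho,X]\|_F$ for all $X$ and $j$.

*Proof.* Put $k=2K+1$. Let $\mu_n$ be the law of $\Sigma=(\varepsilon_1+\dots+\varepsilon_n)/\sqrt n$, where the $\varepsilon_i$ are independent signs. For vertices $x,y$ at distance $d$,
$$\varphi(H)_{xy}=\mathbb E[\varphi(\Sigma)\,\varepsilon_1\cdots\varepsilon_d].$$
If $d\ge k$, averaging over $\varepsilon_1,\dots,\varepsilon_k$ gives a $k$-th finite difference, so the modulus is at most $n^{-k/2}\|\varphi^{(k)}\|_\infty$. If $d<k$, the entry vanishes whenever $\int\varphi(t)t^a\,d\mu_n=0$ for all $0\le a<k$. This is because $\mathbb E[\varepsilon_1\cdots\varepsilon_d\mid\Sigma]$ is a polynomial of degree $d$ in $\Sigma$.

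Let $\zeta(t)=(t+\mathrm i)/(t-\mathrm i)$, and let $\mu_\infty$ be the standard Gaussian measure. Choose real $b_0,\dots,b_{k-1}\in C_c^\infty(\mathbb R)$ with $\int b_a(t)t^{a'}d\mu_\infty=\mathbf 1_{a=a'}$ for $a,a'<k$. For a positive integer $s$ and a complex vector $\alpha=(\alpha_{hja})_{1\le h<j\le q,\ a<k}$, define
$$\psi_j=\sum_{h<j}\sum_{a<k}2b_a\operatorname{Re}\big(\alpha_{hja}\zeta^{-s(2^j-2^h)}\big),\qquad \varphi_j=\zeta^{s2^j}e^{\mathrm i\psi_j},$$
$$F_{hja}(\alpha)=\int\overline{\varphi_h}\,\varphi_j\,t^a\,d\mu_n .$$

Expand $e^{\mathrm i(\psi_j-\psi_h)}=1+\mathrm i(\psi_j-\psi_h)+O(\|\alpha\|^2)$. In the constant and linear terms, let $n\to\infty$ and then $s\to\infty$. By the central limit theorem and the Riemann–Lebesgue lemma, only terms in which the power of $\zeta$ is zero survive. The numbers $2^j-2^h$ with $h<j$ are positive and distinct. Hence, uniformly for $\|\alpha\|\le1$,
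$$F(\alpha)=\mathrm i\alpha+O(\|\alpha\|^2)+o(1),$$
where the implied constant does not depend on $s$ or $n$.

Fix a small ball about $0$, and then a large $s$. For all large $n$, the continuous map $\alpha\mapsto\alpha+\mathrm iF(\alpha)$ sends this ball into itself. Brouwer's theorem gives $\alpha$ with $F(\alpha)=0$.

Set $V_j=\varphi_j(H)$. The derivatives of $\varphi_j$ up to order $k$ are bounded independently of $n$, so the first claim follows from the first paragraph. Each $\varphi_j$ is also a Lipschitz function of $\zeta=1+2\mathrm i(t-\mathrm i)^{-1}$, uniformly in $n$. Comparing the two commutators entry by entry in the Walsh basis gives the second claim. ∎

### 2.2 Chains have small entries

A *chain of length $j\ge0$* is a product $W_0DW_1D\cdots DW_j$ in which each $W_a$ has the form $V_h^*V_i$ with $h\ne i$. Chains are unitary. The $W_a$ are symmetric matrices, so the transpose of a chain is a chain.

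Put $\ell=\lceil2\log n\rceil$ and $\delta=q^{-2\ell}$. Call $f$ *flat* if all entries of all chains of length at most $2\ell$ have modulus at most $\delta$.

**Lemma 5.** If $K$ is large enough, then $f$ is flat with probability at least $1-e^{-2n^2}$.

*Proof.* Let $w$ be a chain of length $j\ge1$. Splitting at the $a$-th copy of $D$, write $w=u_aDv_a$. Telescoping gives
$$w-w^z=2f(z)\sum_{a=1}^ju_a^z\,e_ze_z^*\,v_a=2f(z)\sum_{a=1}^ju_a\,e_ze_z^*\,v_a^z.\tag{4}$$

*Second moments.* Let $\sigma_j$ be the largest $L^2$ norm of an entry of a chain of length at most $j$. Thus $\sigma_0\le\theta$. By the Poincaré inequality, (4), Cauchy–Schwarz and hypercontractivity,
$$\operatorname{Var}w_{xy}\le j3^j\sum_{a=1}^j\sum_z\mathbb E|(u_a)_{xz}|^2\,\mathbb E|(v_a)_{zy}|^2\le j^23^j\sigma_{\lfloor j/2\rfloor}^2 .$$
In the last step we bound the shorter of $u_a,v_a$ entrywise, and sum the other over $z$ using unitarity.

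For the mean, write $w=W_0Dv$. Then
$$\mathbb Ew_{xy}=\tfrac12\sum_z(W_0)_{xz}\,\mathbb E[f(z)(v-v^z)_{zy}].$$
Apply (4) to $v$, with splittings $v=\tilde u_aD\tilde v_a$. This gives
$$|\mathbb Ew_{xy}|\le\sum_{a=1}^{j-1}\sigma_{a-1}\sum_z|(W_0)_{xz}|\,\|(\tilde v_a)_{zy}\|_{L^2}\le\sum_{a=0}^{j-2}\sigma_a .$$
Since $2j(\sqrt3/4)^j\le1$, these two estimates give $\sigma_j\le16^j\theta$ by induction. By hypercontractivity, the expected $\ell^4$ norm of a row of $w$ is then at most $(9^j\sigma_j^2)^{1/4}\le7^j\theta^{1/2}$.

*High moments.* Among chains of length at most $j$, let $m_j$ be the largest modulus of an entry, and let $s_j$ be the largest $\ell^4$ norm of a row or column. The second form of (4), applied to $u_a$, gives $|(u_a^z)_{xz}|\le2\sum_{b\le a}|(u_b)_{xz}|$. The first form then gives, for every vector $\xi$,
$$|((w-w^z)\xi)_x|\le4\sum_{a,b=1}^j|(u_b)_{xz}|\,|(v_a\xi)_z|.\tag{5}$$

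As a vector indexed by $z$, the right side has Euclidean norm at most $4j^2s_{j-1}^2$ if $\xi=e_y$, and at most $4j^2m_j$ if $\|\xi\|\le1$. The first bound controls the right side of (2) for $F=|w_{xy}|$. The second controls it when $F$ is the $\ell^4$ norm of row $x$. Indeed, take $\xi$ of $\ell^{4/3}$ norm one with $(w\xi)_x=F$. Then $\|\xi\|\le1$ and $(F-F^z)_+\le|((w-w^z)\xi)_x|$.

For $j\le2\ell$, both $m_j$ and $s_j$ are maxima of $e^{O(n)}$ variables. When $r\ge n^2$, taking such a maximum costs at most a factor 2 in $L^r$. Therefore
$$\|m_j\|_{L^r}\le2\cdot16^j\theta+16j^2\sqrt r\,\|s_{j-1}\|_{L^{2r}}^2,\qquad
\|s_j\|_{L^r}\le2\cdot7^j\theta^{1/2}+16j^2\sqrt r\,\|m_j\|_{L^r}.$$

Let $t_j$ be the $L^r$ norm of $s_j$ for $r=2^{2\ell-j}n^2$. Then $t_0\le\theta^{1/2}$, and
$$t_j\le n^{C_1}(\theta^{1/2}+t_{j-1}^2)\qquad(1\le j\le2\ell),$$
with $C_1$ independent of $K$. Choose $K$ so that $2n^{C_1}\theta^{1/6}\le1$ and $\theta^{1/4}\le\delta$. Induction gives $t_j\le\theta^{1/3}$. By Markov's inequality, $\mathbb P(s_{2\ell}>\theta^{1/4})\le\theta^{n^2/12}\le e^{-2n^2}$. ∎

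### 2.3 Delocalization

Let $\mathcal H$ be the Hilbert space of $N\times N$ matrices with the Frobenius norm. Define
$$MX=DXD-\Delta X,\qquad JX=q^{-1/2}(V_i^*XV_i)_{i\le q}\in\mathcal H^q,\qquad B=J^*MJ,$$
where $M$ acts on $\mathcal H^q$ componentwise. The map $J$ is an isometry. The map $M$ multiplies the $(x,y)$ entry by $f(x)f(y)\mathbf 1_{x\ne y}$. So $B$ is a self-adjoint contraction. We will show that $\|B\|\le1/100$ with high probability.

Let $F_z$ be the projection that keeps only row $z$ and column $z$, again acting componentwise. Then $\sum_zF_z\preceq2I$, and
$$\|F_zJX\|^2\le\frac1q\sum_i\big(\|XV_ie_z\|^2+\|X^*V_ie_z\|^2\big)\le\frac3q\|X\|_F^2.\tag{6}$$
The second inequality holds because the Gram matrix of the vectors $V_ie_z$ has norm at most $1+q\theta$.

Put $\rho=2/\sqrt q$ and $\tau=2e\rho$. Let $\Theta$ be the spectral projection of $B$ onto the eigenvalues of modulus at least $\tau$.

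**Lemma 6.** If $f$ is flat, then $\|F_zJ\Theta\|\le6n^{-2}$ for every $z$.

*Proof.* Put $D_i=V_iDV_i^*$. Then $B=\Phi-\Lambda$, where
$$\Phi X=\frac1q\sum_iD_iXD_i,\qquad\Lambda X=\frac1q\sum_hV_h\,\Delta(V_h^*XV_h)\,V_h^*.$$

Let $\Gamma$ be the free product of $q$ groups of order two, with generators $g_1,\dots,g_q$. The assignment $g_i\mapsto D_i$ extends to a unitary representation $\gamma\mapsto D_\gamma$. We have $\Phi^aX=\sum_\gamma p_a(\gamma)D_\gamma XD_\gamma^*$, where $p_a$ is the law of $a$ steps of simple random walk on $\Gamma$. This walk has operator norm $2\sqrt{q-1}/q$ [12], so $\|p_a\|\le\rho^a$.

Suppose $\gamma$ has length at most $2\ell$. Then $V_h^*D_\gamma V_i$ is a chain, up to a factor $D$ at either end, unless
$$h=i\quad\text{and}\quad\gamma\in\{1,g_i\}.\tag{7}$$
Outside the case (7), its entries therefore have modulus at most $\delta$.

Define $\nu(X)=\max_{i,x}\|XV_ie_x\|$. Fix $v=V_ie_x$ and $a\le\ell$. The Gram matrix of the vectors $D_\gamma^*v$ with $|\gamma|\le\ell$ has absolute row sums at most $2+2q^\ell\delta\le4$. Hence $\sum_{|\gamma|\le\ell}\|XD_\gamma^*v\|^2\le4\|X\|_F^2$, and Cauchy–Schwarz gives
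$$\nu(\Phi^aX)\le2\rho^a\|X\|_F.$$

Next, the vector $\Delta(V_h^*XV_h)\,V_h^*D_\gamma^*v$ has norm at most $\nu(X)$ in the case (7), and at most $\delta\|X\|_F$ otherwise. By parity, $p_a(1)+p_a(g_i)\le\rho^a$. Thus
$$\nu(\Phi^a\Lambda X)\le q^{-1}\rho^a\nu(X)+\delta\|X\|_F.$$

Let $b_j=\sup_{\|X\|_F=1}\nu(B^jX)$. The identity $B^j=\Phi^j-\sum_{a<j}\Phi^a\Lambda B^{j-1-a}$ gives, for $j\le\ell$,
$$b_j\le2\rho^j+q^{-1}\sum_{a<j}\rho^ab_{j-1-a}+j\delta .$$
It follows by induction that $b_j\le4(2\rho)^j$, since each of the last two terms is then at most $(2\rho)^j$.

The operator $B$ commutes with $X\mapsto X^*$, so the first inequality in (6) gives $\|F_zJB^\ell\|\le6(2\rho)^\ell$. Finally, $\|F_zJ\Theta\|\le\tau^{-\ell}\|F_zJB^\ell\|\le6e^{-\ell}$. ∎

### 2.4 The norm of $B$

Let $p=2\lfloor n^2/20\rfloor$. The operator $B$ is a homogeneous multilinear polynomial of degree two in $f$, so $\sum_z(B-B^z)=4B$. Since $f$ and $f^z$ are exchangeable,
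$$8\,\mathbb E\operatorname{tr}B^p=\sum_z\mathbb E\operatorname{tr}\big[(B-B^z)(B^{p-1}-(B^z)^{p-1})\big].\tag{8}$$

Take orthonormal eigenbases $(\xi_a)$ of $B$ and $(\xi_b')$ of $B^z$, with eigenvalues $\lambda_a$ and $\mu_b$. The trace on the right equals
$$\sum_{a,b}|\langle\xi_a,(B-B^z)\xi'_b\rangle|^2\,h(\lambda_a,\mu_b),\qquad h(\lambda,\mu)=\sum_{j=0}^{p-2}\lambda^j\mu^{p-2-j}.$$
We have
$$h(\lambda,\mu)\le p(2\tau)^{p-2}+\lambda^{p-2}(2+p\mathbf 1_{|\mu|\ge\tau})+\mu^{p-2}(2+p\mathbf 1_{|\lambda|\ge\tau}).$$
To check this, assume $|\mu|\le|\lambda|$. If $|\lambda|\le2\tau$ or $|\mu|\ge\tau$, use $h\le p\lambda^{p-2}$. Otherwise $|\mu|<|\lambda|/2$, and summing a geometric series gives $h\le2\lambda^{p-2}$.

Substituting in (8) and using exchangeability again,
$$8\,\mathbb E\operatorname{tr}B^p\le p(2\tau)^{p-2}\sum_z\mathbb E\operatorname{tr}(B-B^z)^2+2\,\mathbb E\operatorname{tr}(B^{p-2}\Xi),\tag{9}$$
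where $\Xi=\sum_z(B-B^z)(2+p\Theta^z)(B-B^z)$.

Now $B-B^z=2J^*MF_zJ$, and $M$ commutes with $F_z$. So every orthogonal projection $\Pi$ on $\mathcal H$ satisfies
$$(B-B^z)\Pi(B-B^z)\preceq4\|F_zJ\Pi\|^2\,J^*F_zJ.$$
With (6), this gives $\sum_z(B-B^z)^2\preceq(24/q)I$, and hence $\Xi\preceq pI$ always.

With probability at least $1-e^{-n^2}$, all the sceneries $f^z$ are flat. On that event Lemma 6 gives
$$\Xi\preceq(48/q+288pn^{-4})I\preceq(50/q)I.$$
Since $\dim\mathcal H=N^2$, (9) becomes
$$8\,\mathbb E\operatorname{tr}B^p\le pN^2(2\tau)^{p-2}+\frac{100}q\,\mathbb E\operatorname{tr}B^{p-2}+2pN^2e^{-n^2}.$$

For real $\lambda$ we have $(100/q)\lambda^{p-2}\le\lambda^p+(10/\sqrt q)^p$. Both $2\tau$ and $10/\sqrt q$ are less than $1/200$. Therefore
$$\mathbb P(\|B\|>1/100)\le100^p\,\mathbb E\operatorname{tr}B^p\le CpN^2\big(2^{-p}+100^pe^{-n^2}\big)\le e^{-cn^2}.$$

Suppose now that $\|B\|\le1/100$, and let $\|X\|_F=1$. Lemma 4 gives $\|V_i^*XV_i-X\|_F\le C\|[\varrho,X]\|_F$. Hence
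$$\|X-\Delta X\|_F^2-\tfrac12\|[D,X]\|_F^2=\langle X,MX\rangle\le\langle X,BX\rangle+2C\|[\varrho,X]\|_F\le\tfrac1{50}+100C^2\|[\varrho,X]\|_F^2.$$
This proves Theorem 3. ∎

## 3. Isoperimetry for subspaces

In Sections 3 and 4, fix $f\in\mathcal G_n$.

The matrices $E_R=N^{-1/2}\operatorname{diag}(\chi_R)$ form an orthonormal basis of the diagonal matrices. In the Walsh basis, $E_R$ has entries $N^{-1/2}$ at the positions $(S,S\triangle R)$ and zeros elsewhere. For a set $\mathcal R$ of Walsh positions, let $\Pi_{\mathcal R}$ be the projection that keeps those entries. The matrices $\Pi_{\mathcal R}E_R$ are mutually orthogonal, and for uniform $S$,
$$\|\Pi_{\mathcal R}E_R\|_F^2=\mathbb P\big((S,S\triangle R)\in\mathcal R\big).\tag{10}$$
Note that $\lambda_S-\lambda_{S\triangle R}$ is twice a sum of $|R|$ independent signs.

For a matrix $Y$ with singular values $s_j(Y)$, put $\kappa(Y)=\sum_j\min(1,s_j(Y)^2)$. This is a robust version of the rank. Weyl's inequalities give
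$$\kappa(Y_1+Y_2)\le\operatorname{rank}Y_1+\|Y_2\|_F^2.\tag{11}$$

The next lemma is an analogue, for arbitrary subspaces, of the vertex isoperimetric inequality on the cube. The idea of deducing dimension expansion from a spectral gap for conjugation appears in [15].

**Lemma 7.** If $X$ is an orthogonal projection of rank $m$, with $1\le m\le N/2$, then
$$\kappa([A,X])+\|[D,X]\|_F^2\ge c\,m\sqrt{\frac{\log(N/m)}n}.$$

*Proof.* Put $r=\log(N/m)\le n$. We may assume that the left side is at most $c_1m$, for a small constant $c_1$.

For real $a$ and $b\ge1$, let $\varrho_{a,b}(t)=b/(t-a-\mathrm ib)$, so that $|\varrho_{a,b}|\le1$. The commutator
$$[\varrho_{a,b}(A),X]=-b^{-1}\varrho_{a,b}(A)[A,X]\varrho_{a,b}(A)$$
has $j$-th singular value at most $\min(2,s_j([A,X]))$. Thus
$$\|[\varrho_{a,b}(A),X]\|_F^2\le4\kappa([A,X]).\tag{12}$$
This applies in particular to $\varrho=\varrho_{0,\sqrt n}(A)$.

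Let $X'=X-(m/N)I$, so that $\|X'\|_F^2\ge m/2$. If $c_1$ is small, (1) gives $\|\Delta X'\|_F^2\ge0.95\|X'\|_F^2$.

The diagonal of $X$ takes values in $[0,1]$ and has mean $e^{-r}$. Let $d=\lfloor r/20\rfloor$. If $d\ge1$, hypercontractivity gives
$$\sum_{1\le|R|\le d}|\langle E_R,X\rangle|^2\le N3^de^{-3r/2}\le m/1000.$$
If $d=0$, the sum is empty. Let $Y$ be the projection of $X'$ onto the span of the $E_R$ with $|R|>d$. Since $X'$ has trace zero, we obtain $\|Y\|_F\ge0.94\|X'\|_F$.

Put $b=\max(1,c_2\sqrt r)$ and
$$\mathcal R=\{(S,S'):\ |\lambda_S-\lambda_{S'}|<b\ \text{ or }\ |\lambda_S|>4\sqrt n\}.$$
Let $|R|>d$, let $S$ be uniform, and take $S'=S\triangle R$. The first condition has probability at most $1/2$ if $c_2$ is small. Indeed, when $b=1$ it says that a nonempty sum of signs vanishes, and otherwise its probability is at most $Cb/\sqrt{|R|}$. The second condition has probability at most $1/16$, by Chebyshev's inequality.

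So (10) gives $\|\Pi_{\mathcal R}Y\|_F\le\frac34\|Y\|_F$. Since $\|Y\|_F^2=\langle X',Y\rangle$, we get
$$\|Y\|_F\le\tfrac34\|X'\|_F+\|(I-\Pi_{\mathcal R})X'\|_F.$$
The identity matrix is supported on $\mathcal R$, so $\|(I-\Pi_{\mathcal R})X\|_F^2\ge m/100$.

Let $\mathcal A=b\mathbb Z\cap[-4\sqrt n,4\sqrt n]$. If $(S,S')\notin\mathcal R$, some $a\in\mathcal A$ is within $b$ of $\lambda_S$. Writing $t=|\lambda_S-\lambda_{S'}|\ge b$, this $a$ satisfies
$$|\varrho_{a,b}(\lambda_S)-\varrho_{a,b}(\lambda_{S'})|\ge\frac{bt}{\sqrt2\,b\,(t+\sqrt2\,b)}\ge\frac14.$$
Consequently, by (12),
$$\frac m{100}\le16\sum_{a\in\mathcal A}\|[\varrho_{a,b}(A),X]\|_F^2\le\frac{C\sqrt n}b\,\kappa([A,X]).\qquad∎$$

Let $u=N^{-1/2}\mathbf 1$. For a formal word $w$ in two letters, let $w_f$ be its value at $(P,D_f)$. Define
$$G=\sum_w4^{-|w|}(w_fu)(w_fu)^*.$$
The sum converges, and
$$G=uu^*+\tfrac14(PGP+DGD).\tag{13}$$

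**Proposition 8.** $G\succeq n^{-C_2n}I$.

*Proof.* Let $X_j$ be the spectral projection of $G$ onto $[n^{-4j},\infty)$, and let $m_j$ be its rank. By (13), $m_0\ge1$.

For $L\in\{P,D\}$ we have $n^{-4j}LX_jL\preceq LGL\preceq4G$. Hence
$$\|(I-X_{j+1})LX_j\|^2\le4n^{-4}.$$
Put $\bar m_j=\min(m_j,N-m_j)$, and write
$$(I-X_j)LX_j=(X_{j+1}-X_j)LX_j+(I-X_{j+1})LX_j.$$
The first term is a contraction of rank at most $m_{j+1}-m_j$. The second has rank at most $\bar m_j$, so its squared Frobenius norm is at most $4n^{-4}\bar m_j$. The commutator $[L,X_j]$ is the displayed matrix minus its adjoint. Using (11) and $A=nP$, we get
$$\kappa([A,X_j])+\|[D,X_j]\|_F^2\le4(m_{j+1}-m_j)+16n^{-2}\bar m_j.$$

Apply Lemma 7 to $X_j$ or $I-X_j$. As long as $m_j<N$, it gives
$$m_{j+1}-m_j\ge c\,\bar m_j\sqrt{\log(N/\bar m_j)/n}.$$
For each $1\le i\le n$, there are therefore $O(\sqrt{n/i})$ indices $j$ with $\bar m_j\in(N2^{-i-1},N2^{-i}]$. Since $\sum_{i\le n}\sqrt{n/i}=O(n)$, we have $m_j=N$ for some $j=O(n)$. ∎

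## 4. Proof of Theorem 1

### 4.1 Identifying the coordinates

**Lemma 9.** Every matrix $Y$ is within Frobenius distance
$$C\big(\|[D,Y]\|_F+\|[A,[A,Y]]-4Y\|_F\big)$$
of $\operatorname{span}(Z_1,\dots,Z_n)$.

*Proof.* Let $\mathcal R=\{(S,S'):|\lambda_S-\lambda_{S'}|=2\}$. In the Walsh basis, the map $Y\mapsto[A,[A,Y]]-4Y$ kills the entries in $\mathcal R$ and multiplies every other entry by a number of modulus at least 4. It therefore suffices to treat the case $Y=\Pi_{\mathcal R}Y$. Each $Z_i$ is supported on $\mathcal R$ and commutes with $D$, so we may also assume that $Y$ is orthogonal to every $Z_i$.

If $|R|\ne1$, a sum of $|R|$ independent signs has modulus one with probability at most $3/4$. By (10) and Bessel's inequality,
$$\|\Delta Y\|_F^2=\sum_{|R|\ne1}|\langle\Pi_{\mathcal R}E_R,Y\rangle|^2\le\tfrac34\|Y\|_F^2.$$
Also $\|[\varrho,Y]\|_F\le\|[H,Y]\|_F=2\|Y\|_F/\sqrt n$. Now (1) gives
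$$\Big(\frac14-\frac1{50}-\frac{4C_0}n\Big)\|Y\|_F^2\le C_0\|[D,Y]\|_F^2.\qquad∎$$

### 4.2 Approximate correlations determine the scenery

For a scenery $g$ and a finite set $\mathcal I$ of times, let
$$a_g(\mathcal I)=\mathbb E\prod_{t\in\mathcal I}g(\omega_t),\qquad\omega_0\text{ uniform}.$$
For each word $w$, we have $\langle u,w_gu\rangle=a_g(\mathcal I)$ for a set $\mathcal I\subseteq\{0,\dots,|w|\}$ that depends only on $w$.

**Proposition 10.** Let $\eta=n^{-(C_2+1)n}$. Let $g$ be any scenery with $|a_g(\mathcal I)-a_f(\mathcal I)|\le\eta$ for all $\mathcal I\subseteq\{0,\dots,3n^2\}$. Then $g$ is isomorphic to $f$.

*Proof.* Write $\approx$ for equality up to an error of norm at most $N^{O(1)}n^{-n}$. Operator and Frobenius norms are interchangeable at this precision.

Define $O_g:\ell^2(\text{words})\to\mathbb R^\Omega$ by $O_ge_w=2^{-|w|}w_gu$, and define $O_f$ likewise. Then $O_fO_f^*=G$. Let $(L_f,L_g)$ be any of the pairs $(I,I)$, $(P,P)$, $(D_f,D_g)$, and put
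$$\mathcal E=O_g^*L_gO_g-O_f^*L_fO_f.$$
The $(w,w')$ entry of $\mathcal E$ is $2^{-|w|-|w'|}$ times a difference of correlations. This difference has modulus at most $\eta$ when $|w|,|w'|\le n^2$, and at most 2 always. Thus $\|\mathcal E\|_F^2\le4\eta^2+16\cdot2^{-n^2}\le9\eta^2$.

The $N\times N$ matrix $U_0=O_gO_f^*G^{-1}$ satisfies
$$\|U_0^*L_gU_0-L_f\|=\|G^{-1}O_f\,\mathcal E\,O_f^*G^{-1}\|\le3\eta\|G^{-1}\|\le3n^{-n}.$$
In particular $U_0^*U_0\approx I$. The orthogonal factor $U$ in the polar decomposition of $U_0$ therefore satisfies
$$U^*AU\approx A,\qquad U^*D_gU\approx D_f.$$

Put $Y_i=U^*Z_iU$. Then $[A,[A,Y_i]]\approx4Y_i$ and $[D_f,Y_i]\approx0$. By Lemma 9, $Y_i\approx\sum_jc_{ij}Z_j$ for some real $c_{ij}$. Since $Y_i^2=I$, we have $\sum_jc_{ij}^2\approx1$ and $c_{ij}c_{ik}\approx0$ for $j\ne k$. For each $i$, the largest coefficient has modulus at least $1/(2\sqrt n)$, so all the others are $\approx0$. Hence
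$$Y_i\approx\epsilon_iZ_{\pi(i)}$$
for some sign $\epsilon_i$ and index $\pi(i)$. The $Y_i$ are mutually orthogonal, so $\pi$ is a permutation.

Let $\sigma$ be the automorphism of the cube given by $\sigma(x)_i=\epsilon_ix_{\pi(i)}$. The Fourier expansion of $g$ gives
$$D_f\approx U^*D_gU=\sum_S\hat g(S)\prod_{i\in S}Y_i\approx D_{g\circ\sigma}.$$
The two ends are diagonal sign matrices, so they are equal. ∎

### 4.3 The estimator

Put $T'=T-3n^2$. For $\mathcal I\subseteq\{0,\dots,3n^2\}$, compute
$$\hat a(\mathcal I)=\frac1{T'}\sum_{s<T'}\prod_{t\in\mathcal I}f(\omega_{s+t}).$$
Output a scenery $g$ that minimizes $\max_{\mathcal I}|a_g(\mathcal I)-\hat a(\mathcal I)|$. By Proposition 10, the output is isomorphic to $f$ whenever $|\hat a(\mathcal I)-a_f(\mathcal I)|\le\eta/2$ for all $\mathcal I$.

Let $h(x)=\mathbb E_x\prod_{t\in\mathcal I}f(\omega_t)-a_f(\mathcal I)$. This function has mean zero and modulus at most 2. On functions of mean zero, the spectrum of $P$ lies in $[-1,1-2/n]$. Hence, for every $t$,
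$$\Big\|\sum_{s<t}P^sh\Big\|_\infty\le2n\sqrt N.$$

So from any starting vertex, $T'(\hat a(\mathcal I)-a_f(\mathcal I))$ has mean of modulus at most $N$. Its Doob martingale has increments $O(n^2+n\sqrt N)\le N$: only $O(n^2)$ summands straddle the current time, and the display controls all the later ones.

By Azuma's inequality and a union bound, the failure probability is at most
$$2^{3n^2+2}\exp(-cT\eta^2/N^2)\le e^{-\sqrt T}$$
when $T\ge n^{Cn}$ with $C$ large. This proves part 2.

For every scenery and every start, the empirical correlations converge almost surely to the stationary ones. Equal laws therefore give equal correlations, and Proposition 10 proves part 1. ∎

## 5. Proof of Theorem 2

We show that, over $n^{cn}$ steps, the law of the observations is almost determined by $O(\sqrt N)$ bits of information about $f$.

In this section put $\ell=\lceil\log^2n\rceil$ and $\beta=0.99$. Let $Q$ and $Q_0$ be the spectral projections of $P$ onto the eigenvalues of modulus at least $n^{-1/4}$ and at least $\beta$, respectively. Binomial tail bounds give
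$$Q_{xx}\le2e^{-\sqrt n/2},\qquad\operatorname{rank}Q_0\le N^{1/10}.$$

### 5.1 Approximating all words in a small space

Call $f$ *regular* if every word $w$ in $P,D$ with at most $2\ell$ letters satisfies
$$\|Q(w-\mathbb Ew)Q\|\le e^{-n^{1/3}}.$$
Here the expectation is over a uniform scenery. The matrix $\mathbb Ew$ commutes with all automorphisms of the cube, so it is a function of $A$.

**Lemma 11.** A uniform $f$ is regular with probability at least $1-n^{-n}$.

*Proof.* Regard $\Omega$ as a group. The matrix $P$ is an average of translations, and translations commute with $Q$. So $w$ is an average of matrices of the form $\operatorname{diag}(h_R)$ times a translation, where
$$h_R(x)=\prod_{a\in R}f(xa),\qquad R\subseteq\Omega,\quad|R|\le2\ell.$$
The terms with $R=\varnothing$ make up $\mathbb Ew$. It suffices to bound $\|Q\operatorname{diag}(h_R)Q\|$ for $R\ne\varnothing$.

Greedy colouring partitions $\Omega$ into at most $4\ell^2$ classes such that the sets $xR$ are disjoint within each class. Within a class, the values $h_R(x)$ are independent uniform signs. Apply (3) to the matrices $Qe_xe_x^*Q$, whose squares sum to a matrix of norm at most $2e^{-\sqrt n/2}$. Each class contributes norm at most $e^{-\sqrt n/8}$, except with probability $2N\exp(-e^{\sqrt n/4}/4)$. A union bound over the classes and the at most $N^{2\ell}$ sets $R$ finishes the proof. ∎

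Let $\bar P=P(I-Q_0)$. For $j\ge0$ and $\alpha\in\{0,1\}^j$, put
$$w_\alpha=\bar PD^{\alpha_1}\bar PD^{\alpha_2}\cdots\bar PD^{\alpha_j}.$$

**Lemma 12.** If $f$ is regular, there is a linear space $\mathcal W$ of matrices, containing $I$ and of dimension at most $N^{1/10}$, such that
$$\sum_{j\ge0}\ \sum_{\alpha\in\{0,1\}^j}\operatorname{dist}(w_\alpha,\mathcal W)\le n^{-cn}.$$
The distance is in operator norm.

*Proof.* Write $\bar P=P_1+P_2$, where $P_1=\bar PQ$ and $\|P_2\|\le n^{-1/4}$.

*Step 1: short words.* For $0\le s\le\ell$, let $\mathcal W_s$ be the span of all products
$$(P_2D^{\bullet})\cdots(P_2D^\bullet)\ \varphi(A)D^\bullet\ (P_2D^\bullet)\cdots(P_2D^\bullet)$$
with $s$ factors $P_2$ in total. Here each exponent $\bullet$ is 0 or 1, and $\varphi$ is arbitrary. Then
$$\dim\mathcal W_s\le(s+1)2^{s+1}(n+1)\le n^22^s.$$

Let $\alpha$ have length $1\le j\le\ell$. Expand each $\bar P$ in $w_\alpha$ as $P_1+P_2$. The term with no $P_1$ lies in $\mathcal W_j$. Group the other terms by the positions of their first and last $P_1$. In each group, the segment between these positions, inclusive, sums to a matrix
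$$Q\,\bar PD^\bullet\bar P\cdots D^\bullet\bar P\,Q.$$
Substitute $\bar P=P-PQ_0$ and use $Q_0=QQ_0Q$. Regularity shows that this matrix is within $2^\ell(\ell+1)e^{-n^{1/3}}$ of a function of $A$ of norm at most 2.

Make this replacement in every group. The total error in $w_\alpha$ has norm at most $n^{-(\ell+1)/4}$. Let $\mathcal W_{\ell+1}$ be the span of these errors, one for each of the fewer than $2^{\ell+1}$ short words. We have obtained
$$w_\alpha=\sum_{s=0}^{\ell+1}w_{\alpha,s},\qquad w_{\alpha,s}\in\mathcal W_s,\qquad\|w_{\alpha,s}\|\le n^{1-s/4},\qquad\dim\mathcal W_s\le n^22^s.\tag{14}$$

*Step 2: all words.* Let $m=\lfloor n/(100\log n)\rfloor$. Let $\mathcal W$ be the span of $I$ and all the products $\mathcal W_{s_1}\cdots\mathcal W_{s_k}$ with $k\le m$ and $\sum_is_i\le n/100$. Then
$$\dim\mathcal W\le n^{3m}2^{n/100}\le N^{1/10}.$$

If $\alpha$ has length at most $(n\log n)/200$, cut it into at most $m$ short words and multiply their expansions (14). The terms with $\sum_is_i\le n/100$ lie in $\mathcal W$. The others have total norm at most $n^{2m}n^{-n/400}\le n^{-cn}$.

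If $\alpha$ has greater length $j$, then $\|w_\alpha\|\le\beta^j\le n^{-cn}$. So in all cases
$$\operatorname{dist}(w_\alpha,\mathcal W)\le\min(\|w_\alpha\|,n^{-cn})\le n^{-cn/2}\|w_\alpha\|^{1/2}.\tag{15}$$

*Step 3: summation.* Regularity gives $\|QDQ\|\le e^{-n^{1/3}}$, so $\|\bar PD\bar P\|\le\epsilon:=3n^{-1/4}$. If $\alpha$ has length $j$ and contains $k$ ones, then $w_\alpha$ contains at least $(k-1)/2$ disjoint copies of $\bar PD\bar P$. Thus $\|w_\alpha\|\le\min(\beta^j,\epsilon^{(k-1)/2})$. Bounding this minimum by the geometric mean,
$$\sum_{j,\alpha}\|w_\alpha\|^{1/2}\le\epsilon^{-1/8}\sum_j\big(\beta^{1/4}(1+\epsilon^{1/8})\big)^j\le n.$$
Together with (15), this proves the lemma. ∎

### 5.2 Compressing the law

The law of $f$ and the success criterion are both invariant under translation. We may therefore assume that $\omega_0$ has the uniform distribution $\pi=\mathbf 1/N$.

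Put $K^f_\pm=P(I\pm D_f)/2$. For $y\in\{\pm1\}^t$, let
$$\mu^f_y=K^f_{y_{t-1}}\cdots K^f_{y_0}\pi.$$
The $x$ coordinate of $\mu_y^f$ is the probability that the first $t$ observations are $y$ and $\omega_t=x$. In particular, $\sum_y\|\mu_y^f\|\le\sum_y\|\mu^f_y\|_1=1$.

For regular $f$, let $\mathcal Y_f$ be the span of the vectors $Wv$ with $W\in\mathcal W$ and $v\in\operatorname{range}Q_0$. It contains $\pi$ and has dimension at most $N^{1/5}$.

Write $K^f_\pm=Q_0K^f_\pm+\bar P(I\pm D)/2$, and expand according to the last occurrence of $Q_0$. Since $Q_0\pi=\pi$,
$$\mu_y^f=\sum_{j=0}^t\frac{\bar P(I+y_{t-1}D)}2\cdots\frac{\bar P(I+y_{t-j}D)}2\,Q_0\,\mu^f_{(y_0,\dots,y_{t-j-1})}.$$
The product of the $j$ fractions is $2^{-j}$ times a signed sum of the $w_\alpha$ with $\alpha\in\{0,1\}^j$. Summing over the last $j$ symbols of $y$ cancels the factor $2^{-j}$. So Lemma 12 gives, for every $t$,
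$$\sum_{y\in\{\pm1\}^t}\operatorname{dist}(\mu_y^f,\mathcal Y_f)\le n^{-cn}.\tag{16}$$

Choose an orthonormal basis of $\mathcal Y_f$, and extend it to one of $\mathcal Y_f+K^f_+\mathcal Y_f+K^f_-\mathcal Y_f$. Let $E_f$ be the matrix with these columns. The *signature* of $f$ consists of the dimensions of these two spaces, together with the entries of
$$E_f^*\pi,\qquad E_f^*K_+^fE_f,\qquad E_f^*K_-^fE_f,$$
rounded down to multiples of $n^{-n}$. All these entries lie in $[-1,1]$. The number of signatures is therefore at most $\exp(CN^{2/5}n\log n)\le e^{\sqrt N}$.

**Lemma 13.** If regular sceneries $f$ and $g$ have the same signature, then the laws of their first $T$ observations are within $Tn^{-c_3n}$ in total variation.

*Proof.* Let $U=E_gE_f^*$, which is a contraction. Equality of signatures gives
$$\|U\pi-\pi\|\le Nn^{-n},\qquad\|U^*\pi-\pi\|\le Nn^{-n}.$$
It also gives $\|(K_\pm^gU-UK^f_\pm)v\|\le Nn^{-n}\|v\|$ for $v\in\mathcal Y_f$. So for every $v$,
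$$\|(K_\pm^gU-UK^f_\pm)v\|\le Nn^{-n}\|v\|+2\operatorname{dist}(v,\mathcal Y_f).$$

Let $d_t=\sum_{y\in\{\pm1\}^t}\|\mu^g_y-U\mu_y^f\|_1$. We have
$$\mu^g_{y\pm}-U\mu^f_{y\pm}=K^g_\pm(\mu^g_y-U\mu^f_y)+(K^g_\pm U-UK^f_\pm)\mu^f_y,$$
and $\|K^g_+v\|_1+\|K^g_-v\|_1\le\|v\|_1$ for all $v$. By (16),
$$d_{t+1}\le d_t+2\sqrt N\,(Nn^{-n}+2n^{-cn}),\qquad d_0\le N^{3/2}n^{-n}.$$

The probability of observing $y$ under $f$ is $\langle\mathbf 1,\mu_y^f\rangle$, and $\|U^*\mathbf 1-\mathbf 1\|\le N^2n^{-n}$. The total variation distance is therefore at most $d_T+N^2n^{-n}$, which proves the lemma. ∎

### 5.3 Conclusion

Choose one regular representative of each signature. For regular $f$, replace its observations by those of its representative. This changes the estimator's success probability by at most $Tn^{-c_3n}$.

When the estimator is given the observations of one fixed representative, its output is independent of $f$. By Hoeffding's inequality and a union bound over the $N\,n!$ automorphisms, it then succeeds for a uniform $f$ with probability at most $N\,n!\,e^{-2N^{3/5}}$.

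Summing over the signatures, the success probability is at most
$$n^{-n}+Tn^{-c_3n}+e^{\sqrt N}N\,n!\,e^{-2N^{3/5}}.$$
For $T\le n^{cn}$ with $c$ small enough, this is at most $n^{-cn}$. This proves Theorem 2. ∎

## References

[1] G. W. Anderson and B. Farrell, Asymptotically liberating sequences of random unitary matrices, *Adv. Math.* 255 (2014).

[2] I. Benjamini and H. Kesten, Distinguishing sceneries by observing the scenery along a random walk path, *J. Anal. Math.* 69 (1996).

[3] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Moment inequalities for functions of independent random variables, *Ann. Probab.* 33 (2005).

[4] A. Calbet, The number of locally $p$-stable functions on $Q_n$, arXiv:2105.13154.

[5] H. Finucane, O. Tamuz and Y. Yaari, Scenery reconstruction on finite abelian groups, *Stochastic Process. Appl.* 124 (2014).

[6] J. T. Go, The Terwilliger algebra of the hypercube, *European J. Combin.* 23 (2002).

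[7] R. Gross and U. Grupel, Indistinguishable sceneries on the Boolean hypercube, *Combin. Probab. Comput.* 28 (2019); arXiv:1701.07667.

[8] M. B. Hastings, Random unitaries give quantum expanders, *Phys. Rev. A* 76 (2007).

[9] P. van Hintum, Biased partitions of $\mathbb Z^n$, *European J. Combin.* 79 (2019).

[10] C. D. Howard, Detecting defects in periodic scenery by random walks on $\mathbb Z$, *Random Structures Algorithms* 8 (1996).

[11] D. Hsu, S. M. Kakade and T. Zhang, A spectral algorithm for learning hidden Markov models, *J. Comput. System Sci.* 78 (2012).

[12] H. Kesten, Symmetric random walks on groups, *Trans. Amer. Math. Soc.* 92 (1959).

[15] A. Lubotzky and E. Zelmanov, Dimension expanders, *J. Algebra* 319 (2008).

[16] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, Matrix concentration inequalities via the method of exchangeable pairs, *Ann. Probab.* 42 (2014).

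[17] H. Matzinger, Reconstructing a two-color scenery by observing it along a simple random walk path, *Ann. Appl. Probab.* 15 (2005).

[18] H. Matzinger and J. Lember, Reconstruction of periodic sceneries seen along a random walk, *Stochastic Process. Appl.* 116 (2006).

[19] T.-M. Nguyen, Graph reconstruction from the colours observed along a random walk, arXiv:2612.09407.

[20] M. Przykucki, A. Roberts and A. Scott, Shotgun reconstruction in the hypercube, *Random Structures Algorithms* 60 (2022).

[21] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[22] J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
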